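\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,bm,enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\title[Poincar\'e series of $\mathbf{FS}^{\mathrm{op}}$-modules]{On the Poincar\'e series of contravariant functors on finite surjections}
\date{}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\renewcommand{\phi}{\varphi}
\newcommand{\kring}{\Bbbk}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\fb}{{\bm{\Sigma}}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\OS}{\mathbf{OS}}
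\newcommand{\FI}{\mathbf{FI}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\com}{\mathfrak{Com}}
\newcommand{\cat}{\mathsf{Cat}\,}
\newcommand{\poin}{\mathscr{P}}
\newcommand{\var}{\mathscr{V}}
\newcommand{\gset}{\mathscr{G}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Finitely generated contravariant functors on the category $\FS$ of finite sets and surjections have rational Hilbert series, by a theorem of Sam and Snowden. Over any field, it is shown that their Poincar\'e series need not be D-finite, nor even differentially algebraic. Functors of finite length already give infinitely many differentially independent Poincar\'e series.

The proof uses the Koszul duality between $\kring\FS$ and the $\kring$-linear category $\cat\lie$ associated to the Lie operad. Up to truncation and duality, every finitely presented right $\lie$-module is realized as a linear strand of an $\FS\op$-module of finite length. This is applied to the free solvable Lie algebras, whose growth is shown to be incompatible with an algebraic differential equation.
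\end{abstract}

\maketitle

\section{Introduction}

Contravariant functors from the category $\FS$ of non-empty finite sets and surjections to vector spaces, called $\FS\op$-modules, are basic objects of representation stability. They underlie Sam and Snowden's proof of the artinian conjecture \cite{SS17}, and they govern families such as the cohomology of resonance arrangements \cite{PR}. Finitely generated $\FS\op$-modules are noetherian and have rational Hilbert series \cite[Section 8.1]{SS17}. This paper concerns the corresponding question for their resolutions.

Fix a field $\kring$, of any characteristic. An $\FS\op$-module $M$ has homology groups $H_i(M)$, the left derived functors of the indecomposables (see Definition \ref{defn:homology}). In characteristic zero, these are the generators of the minimal projective resolution. The {\em Betti numbers} and the {\em Poincar\'e series} of a finitely generated module $M$ are
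\[
\beta_{i,n}(M):=\dim H_i(M)(\mathbf n),
\qquad
\poin_M(x,y):=\sum_{i,n}\beta_{i,n}(M)\,x^ny^i .
\]

Minimal resolutions and their Poincar\'e series are among the open problems listed in \cite[Section 11]{SS17}. For the categories $\FI$ and $\FI_d$ in characteristic zero, the Poincar\'e series is rational \cite{SS16,SS19}. This cannot hold for $\FS\op$, since the simple module supported on singletons has $\beta_{i,i+1}=i!$. However, that series is {\em D-finite}: it satisfies a linear differential equation with polynomial coefficients in each variable. The same is true for all simple modules (see Example \ref{exam:one_arity}). The natural form of the problem is therefore:
\begin{quote}
Is the Poincar\'e series of every finitely generated $\FS\op$-module D-finite?
\end{quote}

The answer is negative, and remains so if non-linear equations are allowed. The main result is:

\begin{THM}
\label{THM:main}
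(Corollary \ref{cor:main}.)
Over any field, there is an $\FS\op$-module $M$ of finite length, supported on sets of cardinality $8$ and $9$, such that $\poin_M(x,y)$ satisfies no non-trivial algebraic ordinary differential equation over $\cx(x,y)$, with respect to either variable. In particular, $\poin_M$ is not D-finite.

Moreover, the series of total Betti numbers $\poin_M(1,t)=\sum_i \dim H_i(M)\,t^i$ is not differentially algebraic.
\end{THM}

Two cardinalities are necessary here, by Example \ref{exam:one_arity}. The Betti numbers of $M$ are given explicitly in Example \ref{exam:main}; they do not depend on the field.

One might hope to recover a positive statement by adjoining finitely many new transcendental functions. This is excluded by the following:

\begin{THM}
\label{THM:independent}
(Theorem \ref{thm:independent}.)
Over any field, there are $\FS\op$-modules $M_3,M_4,M_5,\ldots$ of finite length whose Poincar\'e series are differentially independent over $\cx(x,y)$, with respect to either variable.
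\end{THM}

The modules are constructed from Lie algebras. Write $\cat\lie$ for the $\kring$-linear category associated to the Lie operad; a right $\lie$-module is a contravariant $\kring$-linear functor on $\cat\lie$. The following result is the source of the examples.

\begin{THM}
\label{THM:realize}
(Theorem \ref{thm:realize}.)
Let $N$ be a right $\lie$-module that has a finite presentation in arities at most $d$. There is an $\FS\op$-module $M$ of finite length, supported on sets of cardinality $d$ and $d+1$, with isomorphisms of $\sym_n$-modules
\[
H_{n-d}(M)(\mathbf n)\cong N(\mathbf n)^\sharp\otimes\mathrm{sgn}_n
\qquad\mbox{for all } n\geq d .
\]
\end{THM}

In particular, the codimension sequence of any variety of Lie algebras defined by finitely many multilinear identities is, after finitely many terms, a sequence of Betti numbers of an $\FS\op$-module of finite length. The module $M_r$ of Theorem \ref{THM:independent} arises from the solvable Lie algebras of derived length at most $r$.

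\subsection{The Koszul duality step}

The starting point is Powell's paper \cite{Pow}. There, the Koszul duality of Ginzburg and Kapranov \cite{GK} is used at the level of the categories $\cat\com\simeq\kring\FS$ and $\cat\lie$, so as to identify analytic contravariant functors on free groups with left $\cat\lie$-modules. Powell also observes that this duality resolves the functors on $\FS$ that are supported on a single cardinality. Here the same duality is used as a means of construction: one prescribes a module over $\cat\lie$ and builds a functor on $\FS\op$ having it as a linear strand.

The Koszul complex that is required is not new. Its acyclicity over an arbitrary ring is treated by Fresse \cite{Fre}, and related complexes are used by Tosteson \cite{Tos} to study Hilbert series and characters of $\FS\op$-modules. A short proof is included, based on the Chevalley--Eilenberg complex.

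Theorem \ref{THM:realize} may be compared with the theory of local rings. There, work of L\"ofwall \cite{Lof} and Roos \cite{Roo} relates Poincar\'e series of short artinian rings to Hilbert series of finitely presented non-commutative algebras, and Anick \cite{Ani} used this to obtain an irrational Poincar\'e series. Our strategy is modelled on theirs. The difference is that the base category is fixed here, and only the module varies.

\subsection{The analytic step}

The codimensions $c_n$ of the solvable Lie algebras of derived length at most $r$ were studied by Petrogradsky \cite{Pet}; his recursion is recalled in Section \ref{sect:solvable}. For $r\geq3$, the sequence $(c_n/n!)^{1/n}$ tends to zero, but more slowly than any negative power of $n$. Section \ref{sect:criterion} shows that such growth is impossible for the coefficients of a differentially algebraic series.

For linear equations, restrictions of this kind go back to Perron and were made precise by Ramis \cite{Ram}. For non-linear equations, upper bounds are given by the Maillet--Malgrange theorem \cite{Mal}, and Klazar \cite{Kla} treated the Bell numbers by using a functional equation. The criterion for a single series may well be known to specialists. We need a relative version and give a complete proof. It combines Bender's linearization of products of divergent series \cite{Ben} with the use of P\'olya peaks (cf.\ \cite{Edr}).

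\subsection{Notation}

All finite sets are non-empty. We write
\begin{itemize}[label=]
\item $\mathbf n$ for $\{1,\ldots,n\}$ and $\sym_n$ for its automorphism group;
\item $\fb$ for the groupoid of finite sets and bijections;
\item $V^\sharp$ for the dual of a $\kring$-vector space $V$;
\item $\det(S)$ for the top exterior power of $\kring S$, which is canonically self-dual;
\item $\Pi(T)$ for the set of partitions of $T$, and $\Pi_m(T)$ for those with $m$ blocks;
\item $\stir nm$ for the number of permutations of $\mathbf n$ with $m$ cycles;
\item $\exp_p$ and $\log_p$ for the $p$-fold iterates of $\exp$ and $\log$.
\end{itemize}
A partition $\pi\in\Pi(T)$ is identified with its set of blocks, so that there is a surjection $T\twoheadrightarrow\pi$. A $\fb$-module is a functor from $\fb$ to $\kring$-vector spaces. The {\em arity} of $U(S)$ is $|S|$, and $U_m$ denotes the part of a $\fb$-module $U$ in arity $m$.

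\tableofcontents

\part{Koszul duality and linear strands}

\section{Right modules over the Lie operad}
\label{sect:lie}

This section fixes conventions for right $\lie$-modules and shows that a sufficiently high truncation of a finitely presented module has a linear presentation.

\subsection{Free and finitely presented modules}

For a finite set $T$, let $L(T)$ be the free Lie algebra on $T$ and let $\lie(T)\subset L(T)$ be its multilinear part. Over any field, $\lie(T)$ has dimension $(|T|-1)!$, and it is the span of the planar binary trees with leaves labelled by $T$, modulo antisymmetry and the Jacobi relation (see \cite{Reu}).

The category $\cat\lie$ has the finite sets as objects, with
\[
\cat\lie(T,S)=\bigoplus_{f:T\twoheadrightarrow S}\ \bigotimes_{s\in S}\lie(f^{-1}(s)),
\]
and composition given by substitution. For a right $\lie$-module $N$, the action of $\xi\in\cat\lie(T,S)$ on $v\in N(S)$ is written $v\cdot\xi\in N(T)$.

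\begin{nota}
For $\pi\in\Pi(T)$, set $\lie[\pi]:=\bigotimes_{B\in\pi}\lie(B)$. For a $\fb$-module $U$, the free right $\lie$-module on $U$ is given by
\[
(U\circ\lie)(T):=\bigoplus_{\pi\in\Pi(T)}U(\pi)\otimes\lie[\pi].
\]
\end{nota}

Morphisms $U\circ\lie\to N$ correspond to morphisms of $\fb$-modules $U\to N$. Counting permutations according to their cycles gives
\begin{equation}
\label{eqn:stirling}
\dim (U_m\circ\lie)(\mathbf n)=\stir nm\dim U(\mathbf m).
\end{equation}

\begin{defn}
Write $P_m:=\cat\lie(-,\mathbf m)$. A right $\lie$-module has a {\em finite presentation in arities at most $d$} if it is the cokernel of a morphism between finite direct sums of modules $P_m$ with $m\leq d$.
\end{defn}

\begin{exam}
\label{exam:variety}
Let $\var$ be the variety of Lie algebras defined by finitely many multilinear identities $f_j\in\lie(\mathbf{m_j})$, with $m_j\leq d$. The span of the values of the $f_j$ on a Lie algebra is an ideal, because inner derivations satisfy the Leibniz rule. Hence the multilinear identities of $\var$ form the submodule of $P_1=\lie$ generated by the $f_j$.

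The quotient $\lie_\var$ thus has a finite presentation in arities at most $d$. By definition, $c_n(\var):=\dim\lie_\var(\mathbf n)$ is the $n$th {\em codimension} of $\var$.
\end{exam}

\subsection{Linear presentations}

Fix $d\geq1$. For a right $\lie$-module $N$, let $N_{\geq d}\subset N$ be the submodule formed by the terms of arity at least $d$.

\begin{nota}
\label{nota:flat}
Let $R_N$ be the part in arity $d+1$ of the kernel of the action map $N_d\circ\lie\to N_{\geq d}$. Let
\[
\rho_N:R_N\circ\lie\to N_d\circ\lie
\]
be the induced morphism and $N^\flat$ its cokernel. The action induces $\varepsilon_N:N^\flat\to N_{\geq d}$, naturally in $N$.
\end{nota}

The next result is a consequence of the fact that $\cat\lie$ is a quadratic category. We give a direct argument, which is valid over any field.

\begin{prop}
\label{prop:linear}
If $N$ has a finite presentation in arities at most $d$, then $\varepsilon_N$ is an isomorphism.
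\end{prop}

\begin{proof}
First take $N=P_m$ with $m\leq d$, and let $|T|\geq d$. The space $P_m(T)$ is the span of the planar binary forests with roots labelled by $\mathbf m$ and leaves labelled by $T$, modulo antisymmetry and the Jacobi relation. Order the internal vertices of such a forest $\phi$ with the roots at the bottom. A {\em cut} of $\phi$ is a downward closed set $I$ of $d-m$ internal vertices.

The vertices of a cut form a forest with $d$ leaves. The trees above these leaves determine a partition $\pi\in\Pi_d(T)$ and an element of $\lie[\pi]$. This gives an element
\[
[\phi,I]\in P_m(\pi)\otimes\lie[\pi]\subset(N_d\circ\lie)(T)
\]
whose image under the action map is $\phi$. The classes of these elements span $N^\flat(T)$. It therefore suffices to show that $\phi\mapsto[\phi,I]$ is a well-defined linear map $P_m(T)\to N^\flat(T)$, since this map is then inverse to $\varepsilon_N$.

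Suppose that two cuts $I$, $I'$ differ by the exchange of one vertex. Then $I\cup I'$ defines a forest $\psi$ with $d+1$ leaves and a factorization $\phi=\psi\cdot\xi$. One has
\[
[\phi,I]-[\phi,I']=\big([\psi,I]-[\psi,I']\big)\cdot\xi,
\]
and $[\psi,I]-[\psi,I']$ belongs to $R_N$. Any two cuts are joined by such exchanges: remove from $I$ a maximal element of $I\setminus I'$, add a minimal element of $I'\setminus I$, and repeat. Thus the class of $[\phi,I]$ does not depend on $I$.

An antisymmetry relation involves a single vertex, so it holds either below or above the cut. Consider a Jacobi relation $\phi_1+\phi_2+\phi_3=0$. The three forests are obtained from a common forest by expanding a ternary vertex into two adjacent vertices $v<w$. Choose a linear extension of the order on the vertices of the common forest. This gives a linear extension for each $\phi_\nu$, in which $v$ and $w$ are consecutive. Let $I_\nu$ consist of the first $d-m$ vertices.

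If these cuts contain both of $v,w$, or neither, then $\sum_\nu[\phi_\nu,I_\nu]=0$, by the Jacobi relation in one tensor factor. Otherwise, the sets $I_\nu\cup\{w\}$ define forests $\psi_\nu$ with $d+1$ leaves, such that $\sum_\nu\psi_\nu=0$ and $\phi_\nu=\psi_\nu\cdot\xi$ for a common $\xi$. Then $\sum_\nu[\psi_\nu,I_\nu]$ lies in $R_N$, so that $\sum_\nu[\phi_\nu,I_\nu]$ vanishes in $N^\flat$. This proves the result for $P_m$.

In general, take a presentation $F'\to F\to N\to0$ in arities at most $d$. The maps $\varepsilon_F$ and $\varepsilon_{F'}$ are isomorphisms, so $\varepsilon_N$ is surjective. Each module $(-)^\flat$ is generated in arity $d$. Hence $F^\flat\to N^\flat$ is surjective and the composite $F'^{\flat}\to F^\flat\to N^\flat$ is zero. An element of $\ker\varepsilon_N$ lifts to $F^\flat\cong F_{\geq d}$, where it lies in the image of $F'_{\geq d}\cong F'^{\flat}$. It is therefore zero.
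\end{proof}

\section{The Koszul complex of an $\FS\op$-module}
\label{sect:koszul}

The aim here is to calculate the homology of an $\FS\op$-module by a complex that is dual to a complex of free right $\lie$-modules.

\subsection{Homology}

For an $\FS\op$-module $M$, a surjection $f:T\twoheadrightarrow S$ induces $f^*:M(S)\to M(T)$. The modules $Q_S:=\kring\FS(-,S)$ form a family of projective generators.

\begin{defn}
\label{defn:homology}
(Cf.\ \cite{SS17,GL}.)
Let $H_0(M)(T)$ be the quotient of $M(T)$ by the images of the maps $f^*$, for all non-bijective surjections $f$ with source $T$. The functors $H_i$ are the left derived functors of $H_0$.
\end{defn}

Consider the Chevalley--Eilenberg complex $(\Lambda^*L(T),\partial)$. Its multilinear part decomposes as $\bigoplus_{\pi\in\Pi(T)}C_\pi$. Here, for $\pi=\{B_1,\ldots,B_m\}$, the space $C_\pi$ is spanned by the products $\ell_1\wedge\cdots\wedge\ell_m$ with $\ell_j\in\lie(B_j)$, so that
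\[
C_\pi\cong\det(\pi)\otimes\lie[\pi].
\]
The component $\partial_{\pi,\pi'}:C_\pi\to C_{\pi'}$ of $\partial$ vanishes unless $\pi'$ is obtained from $\pi$ by merging two blocks.

\begin{defn}
For an $\FS\op$-module $M$, let
\[
K(M)(T):=\bigoplus_{\pi\in\Pi(T)}M(\pi)\otimes C_\pi^\sharp,
\]
with the summand $\pi$ placed in homological degree $|T|-|\pi|$. The differential has components $f^*\otimes\partial_{\pi,\pi'}^\sharp$, where $f:\pi\twoheadrightarrow\pi'$ merges two blocks.
\end{defn}

The differential squares to zero. Indeed, the map $M(\pi'')\to M(\pi)$ given by two successive mergers does not depend on the intermediate partition $\pi'$, and $\sum_{\pi'}\partial_{\pi',\pi''}\partial_{\pi,\pi'}=0$.

\begin{prop}
\label{prop:koszul}
There are natural isomorphisms $H_i\big(K(M)(T)\big)\cong H_i(M)(T)\otimes\det(T)$.
\end{prop}

\begin{proof}
The functor $K$ is exact and preserves direct sums. The result holds for $i=0$, because every non-bijective surjection factors through the identification of two elements. It thus suffices to show that $K(Q_S)(T)$ has no homology in positive degrees.

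A basis of $Q_S(\pi)$ is given by the surjections $u:T\twoheadrightarrow S$ that are constant on the blocks of $\pi$, and the differential preserves $u$. The summand of $K(Q_S)(T)$ indexed by $u$ is dual to the sum of the $C_\pi$, for $\pi$ refining the fibres of $u$, with only the mergers within a fibre retained. This is the multilinear part of the Chevalley--Eilenberg complex of the Lie algebra $\prod_{s\in S}L(u^{-1}(s))$.

The homology of a free Lie algebra consists of $\kring$ in degree zero and the span of the generators in degree one. By the K\"unneth theorem, the summand indexed by $u$ is acyclic unless all fibres of $u$ are singletons. In that case it is concentrated in homological degree zero.
\end{proof}

\begin{rem}
\label{rem:OS}
Let $\OS$ be the category of totally ordered finite sets and those surjections for which the minima of the fibres are in increasing order \cite[Section 8.1]{SS17}. Ordering the blocks of a partition by their minima defines $K(M)$ for an $\OS\op$-module, and the above proof applies without change. Hence restriction from $\FS\op$ to $\OS\op$ preserves Betti numbers, and Theorems \ref{THM:main} and \ref{THM:independent} also hold for $\OS\op$.
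\end{rem}

\begin{exam}
\label{exam:one_arity}
Suppose that $M$ is finite-dimensional and supported in arity $d$, as is the case for a simple module. The differential of $K(M)$ is zero, so that
\[
\poin_M(x,y)=\dim M(\mathbf d)\cdot y^{-d}\,\mathscr S_d(xy),
\qquad\mbox{where }\ \mathscr S_d(t):=\sum_n\stir nd t^n .
\]
The series $\mathscr S_d$ is D-finite. Indeed, $\sum_n\stir nd z^n/n!=(-\log(1-z))^d/d!$ is D-finite, and multiplying the $n$th coefficient by $n!$ preserves this property \cite{Sta}.
\end{exam}

\subsection{The action of $\cat\lie$}

For $M$ taking finite-dimensional values, define the $\fb$-module $M^\natural$ by $M^\natural(S):=M(S)^\sharp\otimes\det(S)$.

\begin{lem}
\label{lem:dual}
There is an isomorphism of $\fb$-modules $K(M)^\sharp\cong M^\natural\circ\lie$. The dual differential is given by morphisms of right $\lie$-modules
\[
M^\natural_{m+1}\circ\lie\to M^\natural_m\circ\lie .
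\]
\end{lem}

\begin{proof}
The first statement follows from $C_\pi\cong\det(\pi)\otimes\lie[\pi]$.

Let $\xi=\bigotimes_{a\in T}\ell_a\in\cat\lie(T',T)$ lie over the surjection $f:T'\twoheadrightarrow T$. Then $\xi$ sends $M(\pi)^\sharp\otimes C_\pi$ to $M(f^{-1}\pi)^\sharp\otimes C_{f^{-1}\pi}$. It acts on the first factor through the bijection $f^{-1}\pi\cong\pi$. It acts on the second through the Lie algebra morphism $L(T)\to L(T')$, $a\mapsto\ell_a$, which commutes with $\partial$. Since the mergers of two blocks of $f^{-1}\pi$ correspond bijectively to those of $\pi$, the action of $\xi$ commutes with the differential.
\end{proof}

\section{Realizing right $\lie$-modules}
\label{sect:realize}

We now specialize to modules supported in two consecutive arities. For these, the dual of the Koszul complex is a single morphism of free right $\lie$-modules, and this morphism can be prescribed.

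\begin{lem}
\label{lem:two_step}
Let $U$ and $R$ be finite-dimensional $\fb$-modules, concentrated in arities $d$ and $d+1$ respectively, and let $\rho:R\circ\lie\to U\circ\lie$ be a morphism of right $\lie$-modules. There is an $\FS\op$-module $M$ with $M^\natural=U\oplus R$ such that the differential of $K(M)^\sharp$ is $\rho$.
\end{lem}

\begin{proof}
The condition $M^\natural=U\oplus R$ determines the underlying $\fb$-module of $M$. Let $|T|=d+1$ and let $\hat0$ be the partition of $T$ into singletons. The restriction of $\rho$ to $R(T)$ is a map
\[
M(T)^\sharp\otimes C_{\hat0}\to\bigoplus_{\pi\in\Pi_d(T)}M(\pi)^\sharp\otimes C_\pi .
\]
For $\pi\in\Pi_d(T)$, the map $\partial_{\hat0,\pi}$ is an isomorphism between one-dimensional spaces. The component indexed by $\pi$ is therefore of the form $\mu_\pi^\sharp\otimes\partial_{\hat0,\pi}$, for a unique linear map $\mu_\pi:M(\pi)\to M(T)$. By uniqueness, the maps $\mu_\pi$ are natural with respect to bijections.

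A surjection from $T$ onto a set of cardinality $d$ factors uniquely as some $T\twoheadrightarrow\pi$ followed by a bijection. Hence the $\mu_\pi$ define an action of all surjections between sets of cardinality $d$ or $d+1$. In any composite of two such surjections, one of them is a bijection, so $M$ is a functor.

By construction, the differential of $K(M)^\sharp$ agrees with $\rho$ on the generators $R$. By Lemma \ref{lem:dual}, the two coincide.
\end{proof}

\begin{thm}
\label{thm:realize}
Let $N$ be a right $\lie$-module with a finite presentation in arities at most $d$. Set
\[
a:=\dim N(\mathbf d),\qquad b:=\binom{d+1}2a-\dim N(\mathbf{d+1}).
\]
There is an $\FS\op$-module $M$ supported in arities $d$ and $d+1$, of dimensions $a$ and $b$ respectively, such that:
\begin{enumerate}
\item $H_{n-d}(M)(\mathbf n)\cong N(\mathbf n)^\sharp\otimes\mathrm{sgn}_n$ as $\sym_n$-modules, for $n\geq d$;
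\item $\beta_{n-d-1,n}(M)=\dim N(\mathbf n)-a\stir nd+b\stir n{d+1}$, for $n\geq d+1$;
\item all other Betti numbers vanish.
\end{enumerate}
Consequently, writing $h(t):=\sum_{n\geq d}\dim N(\mathbf n)\,t^n$ and $E:=b\,\mathscr S_{d+1}-a\,\mathscr S_d$,
\begin{equation}
\label{eqn:poincare}
\poin_M(x,y)=y^{-d-1}\big((1+y)\,h(xy)+E(xy)\big).
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:two_step} to the morphism $\rho_N$ of Notation \ref{nota:flat}. By Proposition \ref{prop:linear}, its cokernel is $N_{\geq d}$. In particular, $(N_d\circ\lie)(\mathbf{d+1})\to N(\mathbf{d+1})$ is surjective, so its kernel $R_N(\mathbf{d+1})$ has dimension $b$.

The complex $K(M)(\mathbf n)$ is concentrated in homological degrees $n-d$ and $n-d-1$. Its homology in these degrees is dual to the cokernel and the kernel of $\rho_N$, respectively. Proposition \ref{prop:koszul} gives (1) and (3). Statement (2) follows by taking the Euler characteristic, using (\ref{eqn:stirling}). The expression in (2) vanishes for $n=d$, so summing over $n$ gives (\ref{eqn:poincare}).
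\end{proof}

\begin{rem}
In characteristic zero, the left $\cat\lie$-module $(N_{\geq d})^\sharp$ corresponds to an analytic contravariant functor on free groups, by the main theorem of \cite{Pow}. Up to the sign twist, the first linear strand of $M$ then lists the composition factors of that functor. This interpretation is not used below.
\end{rem}

\part{Applications to Poincar\'e series}

\section{Solvable Lie algebras}
\label{sect:solvable}

This section supplies the growth estimates for the modules to which Theorem \ref{thm:realize} will be applied. They are weak forms of results of Petrogradsky \cite{Pet}; the short proofs are included.

The Lie algebras of derived length at most $r$ form a variety $\var_r$. It is defined by a single multilinear identity, of degree $2^r$.

\begin{nota}
For $r\geq1$, set
\[
A_r(z):=\sum_{n\geq1}c_n(\var_r)\frac{z^n}{n!},
\qquad
h_r(t):=\sum_{n\geq1}c_n(\var_r)\,t^n .
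\]
For a series $f=\sum_ka_kt^k\in\cx[[t]]$ and $k\geq1$, set $R_k(f):=(|a_k|/k!)^{1/k}$.
\end{nota}

\begin{prop}
\label{prop:recursion}
(Cf.\ \cite{Pet}.)
Over any field, $A_1=z$ and $A_{r+1}=A_r+1+(z-1)\exp(A_r)$.
\end{prop}

\begin{proof}
Let $L=L(\mathbf n)$, let $J$ be its $r$th derived ideal, and let $\mathfrak m=L/J$. As $UL$ is the tensor algebra, there is an exact sequence
\[
0\to UL\otimes\kring\mathbf n\to UL\to\kring\to0 .
\]
By the Poincar\'e--Birkhoff--Witt theorem, this is a free resolution over $UJ$. Applying $\kring\otimes_{UJ}-$ and using $H_1(J)=J/[J,J]$ gives an exact sequence of multigraded vector spaces
\[
0\to J/[J,J]\to U\mathfrak m\otimes\kring\mathbf n\to U\mathfrak m\to\kring\to0 .
\]
Again by the Poincar\'e--Birkhoff--Witt theorem, the multilinear part of $U\mathfrak m$ has dimension
\[
u_n=\sum_{\pi\in\Pi(\mathbf n)}\ \prod_{B\in\pi}c_{|B|}(\var_r).
\]
With $u_0=1$, this says that $\sum_nu_nz^n/n!=\exp(A_r)$. Taking multilinear parts in the exact sequence gives $c_n(\var_{r+1})-c_n(\var_r)=nu_{n-1}-u_n$ for $n\geq1$, as required.
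\end{proof}

\begin{lem}
\label{lem:growth}
For $r\geq3$:
\begin{enumerate}
\item $R_k(h_r)=O(1/\log_{r-2}k)$ as $k\to\infty$;
\item the sequence $R_k(h_r)\,(\log_{r-2}k)^2$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $A_r$ are entire. We claim that, for $r\geq2$ and any $c>1$,
\begin{equation}
\label{eqn:tower}
\exp_{r-1}(s)\leq A_r(s)\leq\exp_{r-1}(cs)
\qquad\mbox{for all large real } s .
\end{equation}
This is clear for $A_2(s)=s+1+(s-1)e^s$. It follows for all $r$ by induction, because $e^{A_r(s)}\leq A_{r+1}(s)\leq s\,e^{A_r(s)}$ for $s\geq2$.

The coefficients of $A_r$ are non-negative, so $R_k(h_r)^k\leq A_r(s)s^{-k}$ for all $s>0$. Take $s=\frac12\log_{r-2}k$ with $k$ large. Then $A_r(s)\leq e^k$ by (\ref{eqn:tower}), whence $R_k(h_r)\leq2e/\log_{r-2}k$. This proves (1).

Suppose that $R_k(h_r)\leq C/(\log_{r-2}k)^2$ for all large $k$. For $s$ large, put $\kappa=\exp_{r-2}(\sqrt{2Cs})$. If $k\geq\kappa$, then $sR_k(h_r)\leq\frac12$. For every $k$, one has $R_k(h_r)\leq1$, since $c_k(\var_r)\leq(k-1)!$. Hence
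\[
A_r(s)=\sum_{k\geq1}\big(sR_k(h_r)\big)^k\leq1+\kappa s^\kappa .
\]
Thus $\log A_r(s)=O(\kappa\log s)=o(\exp_{r-2}(s))$, contradicting (\ref{eqn:tower}). This proves (2).
\end{proof}

\section{A criterion for differential transcendence}
\label{sect:criterion}

This section is independent of the preceding ones, apart from the notation $R_k(f)$. It shows that growth of the type found in Lemma \ref{lem:growth} rules out algebraic differential equations.

\begin{defn}
Consider a field of characteristic zero with a derivation $\theta$, and a $\theta$-stable subfield $\mathbb K$. A family of elements $(f_j)$ is {\em differentially independent} over $\mathbb K$ if the elements $\theta^if_j$, for all $j$ and all $i\geq0$, are algebraically independent over $\mathbb K$. A single element is called {\em differentially transcendental} if this holds, and {\em differentially algebraic} otherwise.
\end{defn}

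For series in $t$, we take $\theta=t\,\frac{d}{dt}$. Over a field containing $t$, this gives the same notions as $\frac d{dt}$. The base field is $\cx(t)$ unless another is specified.

\begin{hyp}
\label{hyp:growth}
The series $f=\sum_ka_kt^k$ and the finite subset $\gset\subset\cx[[t]]$ satisfy the following conditions.
\begin{enumerate}
\item $R_k(f)\to0$ as $k\to\infty$.
\item For each $\delta>0$, there is a non-decreasing sequence $(\lambda_k)_{k\geq1}$ of positive numbers such that $\lambda_kk^{-\delta}$ is non-increasing, $R_k(f)\lambda_k$ is unbounded, and $R_k(g)\lambda_k$ is bounded for every $g\in\gset$.
\end{enumerate}
\end{hyp}

No regularity of the coefficients is assumed. It is replaced by a suitable choice of indices.

\begin{lem}
\label{lem:peaks}
Assume Hypothesis \ref{hyp:growth} and fix $\delta>0$. There are arbitrarily large integers $n$ with the following properties. The number $R:=R_n(f)$ satisfies $R\geq n^{-\delta}$ and, setting
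\[
W_k:=k!\,R^k\max(1,n/k)^{\delta k},
\]
one has $|a_k|\leq W_k$ and $|g_k|\leq2^{-k}W_k$, for all $k\geq1$ and all $g=\sum_kg_kt^k\in\gset$.
\end{lem}

\begin{proof}
Let $(\lambda_k)$ be given by the hypothesis, so that $1\leq\lambda_l/\lambda_k\leq(l/k)^\delta$ for $k\leq l$. For an integer $q\geq1$, choose $n$ to maximize $R_k(f)\lambda_{\min(k,q)}$ over $k\geq1$. This is possible since $R_k(f)\to0$. Let $\mu$ be the maximum value.

As $q\to\infty$, one has $\mu\to\infty$, since $R_k(f)\lambda_k$ is unbounded. The inequalities
\[
\mu\leq R\lambda_n\leq R\lambda_1n^\delta
\]
then show that $n\to\infty$, and that $R\geq n^{-\delta}$ for large $q$.

By maximality, $R_k(f)\leq R\,\lambda_{\min(n,q)}/\lambda_{\min(k,q)}\leq R\max(1,n/k)^\delta$ for all $k$. Finally, for large $q$, one has $R_k(g)\lambda_k\leq\mu/2$ for all $k$ and all $g\in\gset$. Hence
\[
R_k(g)\leq\frac{R\lambda_n}{2\lambda_k}\leq\frac R2\max(1,n/k)^\delta .
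\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:criterion}
Under Hypothesis \ref{hyp:growth}, the series $f$ is differentially transcendental over the differential field generated by $\cx(t)$ and $\gset$.
\end{thm}

\begin{proof}
The hypothesis is preserved on adding the series $t$ to $\gset$, so we may assume that $t\in\gset$. Let $\mathscr O\subset\cx[[t]]$ be the $\cx$-algebra generated by the $\theta^ig$, for $g\in\gset$ and $i\geq0$. Suppose that
\[
\Phi(f,\theta f,\ldots,\theta^Df)=0
\]
for a non-zero polynomial $\Phi\in\mathscr O[Y_0,\ldots,Y_D]$. Choose $\Phi$ of minimal total degree in the variables $Y_i$. By minimality, the series
\[
\frac{\partial\Phi}{\partial Y_i}(f,\theta f,\ldots,\theta^Df)=\sum_{j\geq0}s_{i,j}t^j,
\qquad0\leq i\leq D,
\]
are not all zero. Let $w$ be the largest value of $i-j$ with $s_{i,j}\neq0$. Let $j_0$ be the largest $j$ with $s_{w+j,j}\neq0$, and put $\gamma:=s_{w+j_0,j_0}$.

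Expand $\Phi(f,\ldots,\theta^Df)$ as a $\cx$-linear combination of products. Increasing $D$ if necessary, each product has at most $P$ factors, each of the form $\theta^if$ or $\theta^ig$ with $i\leq D$ and $g\in\gset$. Fix an integer $J$ and then a real number $\delta$ such that
\[
J>\max\big(2,\ j_0,\ 2(DP+2P-w)\big),\qquad0<\delta<1/J .
\]
Let $n$ tend to infinity through the integers given by Lemma \ref{lem:peaks}. Then $n^{-\delta}\leq R\to0$. Set
\[
m:=n+j_0,\qquad Z:=n^w\,m!\,R^n .
\]
We show that the coefficient of $t^m$ in $\Phi(f,\ldots,\theta^Df)$ has modulus $(|\gamma|+o(1))Z$, which is a contradiction. All implied constants below are independent of $n$.

The coefficient of $t^m$ in a product of $p$ factors is a sum over the tuples $(k_1,\ldots,k_p)$ with sum $m$. For $m>2J$, at most one of the indices exceeds $m-J$. The terms therefore fall into three classes. For the first two, we use that $(n/k)^k\leq e^{n-k}$, which gives
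\begin{equation}
\label{eqn:near}
W_{m-j}=O\big((m-j)!\,R^{m-j}\big)=O\big(n^{-j-w}R^{j_0-j}Z\big)
\qquad\mbox{for }0\leq j<J .
\end{equation}

\smallskip
{\em An index exceeding $m-J$ occurs in a factor $\theta^if$.}
By the Leibniz rule, these terms have sum
\[
\sum_{i=0}^D\ \sum_{j=0}^{J-1}s_{i,j}\,(m-j)^i\,a_{m-j}.
\]
The term $(i,j)=(w+j_0,j_0)$ has modulus $|\gamma|\,n^{w+j_0}\,n!\,R^n=(|\gamma|+o(1))Z$. By (\ref{eqn:near}), any other term is $O(n^{i-j-w}R^{j_0-j}Z)$.

Consider such a term with $s_{i,j}\neq0$. If $i-j=w$, then $j<j_0$, and the term is $O(RZ)$. Otherwise $i-j\leq w-1$, and the term is $O(n^{-1}R^{-J}Z)=O(n^{\delta J-1}Z)$. In both cases it is $o(Z)$.

\smallskip
{\em An index exceeding $m-J$ occurs in a factor $\theta^ig$.}
The number of these terms is bounded. Each is $O(n^D2^{-n}W_{m-j})$ for some $j<J$. By (\ref{eqn:near}) and $R\geq n^{-\delta}$, their sum is $o(Z)$.

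\smallskip
{\em All indices are at most $m-J$.}
There are $O(n^P)$ such terms. Factors with index zero are constants, so each term is $O\big(n^{DP}\prod_\nu W_{k_\nu}\big)$, the product being over the positive indices. These satisfy $k_\nu\leq n\leq m$. The inequality $k!\leq ek(k/e)^k$ gives, for $1\leq k\leq n$,
\[
W_k\leq em\,(Rm/e)^k\,(k/m)^{(1-\delta)k}.
\]
Since $(m/e)^m\leq m!$, it follows that
\[
\prod_\nu W_{k_\nu}\leq(em)^P\,m!\,R^m\Big(\prod_\nu(k_\nu/m)^{k_\nu}\Big)^{1-\delta}.
\]
Expanding $1=(\sum_\nu k_\nu/m)^m$ shows that $\prod_\nu(k_\nu/m)^{k_\nu}$ is at most the inverse of the multinomial coefficient $m!/\prod_\nu k_\nu!$. For $m\geq PJ$, the largest index lies between $J$ and $m-J$, so this multinomial coefficient is at least $\binom mJ$. As $\delta<\frac12$ and $R\leq1$, the terms of this class have sum
\[
O\big(n^{DP+2P-J/2}\,m!\,R^n\big),
\]
which is $o(Z)$ by the choice of $J$. This completes the proof.
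\end{proof}

\begin{cor}
\label{cor:codim_independent}
The series $h_r$, for $r\geq3$, are differentially independent over $\cx(t)$.
\end{cor}

\begin{proof}
It suffices to verify Hypothesis \ref{hyp:growth} for $f=h_r$ and $\gset=\{h_3,\ldots,h_{r-1}\}$. The first condition follows from Lemma \ref{lem:growth}(1).

Given $\delta>0$, take $\lambda_k:=\big(\log_{r-2}\max(k,k_0)\big)^2$. For $k_0$ sufficiently large, this sequence is positive and non-decreasing, and $\lambda_kk^{-\delta}$ is non-increasing. The sequence $R_k(h_r)\lambda_k$ is unbounded, by Lemma \ref{lem:growth}(2). For $3\leq r'<r$, one has $\lambda_k=o(\log_{r'-2}k)$, so that $R_k(h_{r'})\lambda_k$ is bounded, by Lemma \ref{lem:growth}(1).
\end{proof}

\section{Differentially independent Poincar\'e series}
\label{sect:main}

It remains to combine the realization theorem with the criterion of the previous section.

\subsection{The main results}

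\begin{nota}
For $r\geq3$, let $M_r$ be the $\FS\op$-module given by Theorem \ref{thm:realize}, applied to $N=\lie_{\var_r}$ and $d=2^r$ (cf.\ Example \ref{exam:variety}).
\end{nota}

The module $M_r$ has finite total dimension, hence has finite length and is finitely generated. Series in two variables are considered in the field of fractions of $\cx[[x,y]]$, equipped with one of the derivations $x\partial_x$ and $y\partial_y$.

\begin{thm}
\label{thm:independent}
Over any field $\kring$:
\begin{enumerate}
\item the series $\poin_{M_r}(x,y)$, for $r\geq3$, are differentially independent over $\cx(x,y)$, with respect to either variable;
\item the series $\poin_{M_r}(1,t)$, for $r\geq3$, are differentially independent over $\cx(t)$, and so are the series $\poin_{M_r}(t,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following consequence of the additivity of differential transcendence degree \cite[Chapter II]{Kol}. Suppose that $(f_r)$ is differentially independent over $\mathbb K$, that $\alpha_r\in\mathbb K^\times$, and that each $e_r$ is differentially algebraic over $\mathbb K$. Then $(\alpha_rf_r+e_r)$ is differentially independent over $\mathbb K$.

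In (\ref{eqn:poincare}), the series $h$ differs from $h_r$ by a polynomial, and $E$ is D-finite by Example \ref{exam:one_arity}. On setting $x=1$ or $y=1$, statement (2) therefore follows from Corollary \ref{cor:codim_independent}.

For (1), let $\theta$ be either $x\partial_x$ or $y\partial_y$. For $g\in\cx[[t]]$, one has $\theta(g(xy))=(t\frac{dg}{dt})(xy)$. Thus $E(xy)$ is differentially algebraic, and the $h_r(xy)$ are differentially independent over $\cx(xy)$. The element $y$ is transcendental over the field of fractions of $\cx[[xy]]$, so they remain independent over $\cx(xy,y)=\cx(x,y)$. The result follows from (\ref{eqn:poincare}).
\end{proof}

A D-finite series in two variables satisfies a non-trivial linear differential equation over $\cx(x,y)$ in each variable. The case $r=3$ thus gives:

\begin{cor}
\label{cor:main}
The module $M_3$ has finite length and is supported in arities $8$ and $9$. Its Poincar\'e series is differentially transcendental over $\cx(x,y)$ with respect to either variable, and so is not D-finite. The series $\poin_{M_3}(1,t)$ is differentially transcendental over $\cx(t)$.
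\end{cor}

\begin{exam}
\label{exam:main}
Write $c_n=c_n(\var_3)$. By Proposition \ref{prop:recursion},
\[
\sum_{n\geq1}c_n\frac{z^n}{n!}=z+2+(z-1)e^z+(z-1)\exp\big(z+1+(z-1)e^z\big).
\]
This gives $c_n=(n-1)!$ for $n\leq7$, followed by $c_8=4725$, $c_9=32760$ and $c_{10}=240030$. Hence $\dim M_3(\mathbf 8)=4725$ and $\dim M_3(\mathbf 9)=137340$. The Betti numbers of $M_3$ lie on two strands:
\[
\beta_{n-8,n}=c_n\quad(n\geq8),
\qquad
\beta_{n-9,n}=c_n-4725\stir n8+137340\stir n9\quad(n\geq9).
\]
\end{exam}

\subsection{Further consequences}

The phenomenon is not special to solvable Lie algebras. In characteristic zero, a theorem of Razmyslov \cite{Raz} states that $\sum_nc_n(\var)z^n/n!$ is an entire function whenever $\var$ is a proper variety of Lie algebras.

\begin{cor}
Suppose that $\kring$ has characteristic zero. Let $\var$ be a proper variety of Lie algebras that contains $\var_3$ and is defined by finitely many multilinear identities. If $M$ is associated to $\lie_\var$ by Theorem \ref{thm:realize}, then $\poin_M(1,t)$ is differentially transcendental.
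\end{cor}

\begin{proof}
Let $f=\sum_nc_n(\var)t^n$. Razmyslov's theorem gives $R_k(f)\to0$. Since $R_k(f)\geq R_k(h_3)$, Lemma \ref{lem:growth}(2) shows that $R_k(f)k^\delta$ is unbounded for each $\delta>0$. Hypothesis \ref{hyp:growth} therefore holds with $\gset=\emptyset$ and $\lambda_k=k^\delta$. One concludes by Theorem \ref{thm:criterion} and (\ref{eqn:poincare}).
\end{proof}

\begin{rem}
One can also consider the exponential series $\sum_{i,n}\beta_{i,n}(M)x^ny^i/n!$. D-finiteness is insensitive to this normalization, so the exponential series of $M_r$ is not D-finite either. It is, however, built from exponentials and logarithms, by Proposition \ref{prop:recursion}, and hence is differentially algebraic.

We do not know whether the exponential series is differentially algebraic for every finitely generated $\FS\op$-module. By Theorem \ref{thm:realize}, the corresponding statement for linear strands would imply the same for the exponential codimension series of every finitely based variety of Lie algebras in characteristic zero. Whether all such varieties are finitely based is the Specht problem for Lie algebras (see \cite[Problem 8.9]{Dre}), which is not addressed here.
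\end{rem}

\end{document}
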